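\documentclass[aps,preprint,pra]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\stmt}[2]{\medskip\noindent\textbf{#1.} {\itshape #2}\medskip}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}
\begin{document}

\title{Steering a Bose-Einstein condensate through unknown disorder at the speed limit with a uniform atomic interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that one repulsive interaction strength $g(t)$, common to all sites, can replace site-resolved control of a lattice condensate in the mean-field regime. From almost every initial state, any history of the populations that arbitrary on-site fields can produce is reproduced to any accuracy and in the same time. A single function $g(t)$ does this for all disorder configurations below an arbitrarily large prescribed bound, on any finite connected lattice. The uniform state of a ring needs in addition one initial pulse on two neighboring sites. Without interaction, the time required grows at least linearly with the disorder strength. We also give an explicit smooth ramp that gathers the atoms of a disordered ring in a time linear in its length.
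\end{abstract}

\maketitle

\section{Introduction}

The interaction between the atoms of a Bose-Einstein condensate (BEC) shifts the energy of each lattice site in proportion to its population. Its strength can be varied in time near a Feshbach resonance \cite{FRM}, and so it can serve to move atoms through a lattice.

Morales-Molina and Ar\'evalo \cite{MA} showed numerically that a slow ramp of the interaction gathers a uniform BEC at a chosen site of a ring. Their method also uses an AC field and an AC modulation of the interaction on two sites, one of which is the target. For 20 sites with hopping $C$ the ramp lasts $10^3/C$. Larger rings need slower ramps, and impurities of height $0.05\,C$ already divert atoms from the target.

Faster methods rely on spatially resolved controls. Examples are fast-forward potentials \cite{Masuda}, targeting with individual chemical potentials \cite{Beringer}, optimized spatio-temporal controls \cite{Hocker}, and nonlinear shortcuts with tunable complex hoppings \cite{Impens}. In linear chains, optimized fields carry an excitation at about the largest group velocity \cite{Murphy,Ashhab}. These controls are designed for a known potential. Pulses that serve a whole range of unknown energies also exist \cite{Li}, but in a linear system their duration must grow with that range.

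In this work we show that neither continued local addressing nor knowledge of the disorder is needed, and that giving up both costs no time (Theorem 1). We know of no earlier result of this kind. The proof uses two effects of a short uniform pulse of the interaction: it imprints a phase pattern, and it acts as a lens on the deviations caused by disorder. The lenses are combined into an echo, in the spirit of spin echoes \cite{Hahn}, achromatic beam lines \cite{Brown} and the periodic correction of spreading in quantum targeting \cite{Tomsovic}. Since this construction needs finely tuned pulses, we also give a smooth protocol in closed form (Theorem 2).

\section{Model}

Take a connected lattice of $L\ge2$ sites, of any geometry, with
\begin{equation}\label{dnls}
i\dot\psi_n=-C\sum_{m\sim n}\psi_m+V_n(t)\psi_n+g_n(t)|\psi_n|^2\psi_n ,\qquad \sum_n|\psi_n|^2=1 .
\end{equation}
Here $C>0$, and $m\sim n$ runs over the neighbors of $n$. Reference~\cite{MA} has the opposite sign of the hopping. Complex conjugation converts one convention into the other and reverses the signs of $V$ and $g$. The potential is unknown, except that it belongs to the class
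\[
\mathcal V=\{V:\ |V_n(t)|\le W,\ \ |V_n(t)-V_n(t')|\le W'|t-t'|\},
\]
with arbitrary given $W$ and $W'$. This covers the impurities and the flashing potential of Ref.~\cite{MA}.

With $\psi_n=\sqrt{p_n}\,e^{i\theta_n}$, Eq.~(\ref{dnls}) becomes
\begin{equation}\label{mad}
\dot p=f(p,\theta)\equiv\partial_\theta H,\qquad
\dot\theta_n=-\partial_{p_n}H-V_n-g_np_n,
\end{equation}
where
\[
H=-2C\sum_{\rm bonds}\sqrt{p_np_m}\cos(\theta_n-\theta_m),\qquad
f_n=2C\sum_{m\sim n}\sqrt{p_np_m}\sin(\theta_n-\theta_m).
\]
In particular, $|\dot p|$ has a bound independent of $V$ and $g$. Norms are Euclidean unless marked otherwise. We discard the global phase, so that $\theta$ lies on the torus $\mathbb T=\mathbb R^L/(2\pi\mathbb Z^L+\mathbb R(1,\dots,1))$. Variations of $p$ and of $\theta$ then both lie in $X=\{x\in\mathbb R^L:\sum_nx_n=0\}$.

A \emph{flight} is an interval with $g=0$. A \emph{kick} of area $\beta>0$ is the map $\theta\to\theta-\beta p$ at fixed $p$. It is the limit of a uniform pulse of height $\beta/t_{\rm p}$ and duration $t_{\rm p}\to0$. By Gronwall's inequality, finitely many kicks can be replaced by such pulses with an arbitrarily small change of the populations and of the final state, uniformly over $\mathcal V$. We therefore work with kicks.

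For a nonzero integer vector $k\in X$, the set $k\cdot p=0$ is a \emph{resonance plane}. A vector is \emph{nonresonant} if it lies on none of these countably many planes. Almost every population vector is nonresonant. A set of sites is a \emph{seed set} if the vectors $\Delta^je_n$, with $n$ in the set and $j\ge0$, span $\mathbb R^L$. Here $\Delta$ is the graph Laplacian and $e_n$ is the unit vector of site $n$. Two neighboring sites of a ring form a seed set, since $\Delta e_n=2e_n-e_{n-1}-e_{n+1}$ yields the other sites one by one. So does one end of an open chain.

\stmt{Theorem 1}{Let $\chi(t)$, $0\le t\le T$, solve Eq.~(\ref{dnls}) for any integrable site-dependent potentials and interactions, and put $q_n=|\chi_n|^2$. Let $\epsilon>0$, $W$ and $W'$ be given.

(a) If $q(0)$ is positive and nonresonant, there is a bounded, piecewise constant $g(t)\ge0$, the same on all sites, such that for every $V\in\mathcal V$ the solution with $\psi(0)=\chi(0)$ satisfies
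\begin{equation}\label{goal}
\max_{0\le t\le T}|p(t)-q(t)|\le\epsilon,\qquad
\min_{\phi\in\mathbb R}|\psi(T)-e^{i\phi}\chi(T)|\le\epsilon .
\end{equation}

(b) If $\chi_n(0)=L^{-1/2}$ for all $n$, the same holds provided the protocol begins with one repulsive pulse of site-dependent height on a seed set. The duration and area of this pulse can be arbitrarily small.}

The function $g(t)$ depends on the bounds $W,W'$ but not on $V$, and no measurement is made. The theorem has an immediate converse: every history produced by such a protocol at $V=0$ is itself an allowed $q(t)$. The class of histories therefore cannot be enlarged. For instance, the infimum of the times needed to reach $p_r>1-\epsilon$ for all $V\in\mathcal V$ \emph{equals} the infimum for a clean lattice with unlimited control of every site.

\subsection{Two-mode system}

The dimer shows the mechanism. For the imbalance $S=p_1-p_2$ and the phase $\vartheta=\theta_1-\theta_2$,
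\[
\dot S=2C\sqrt{1-S^2}\sin\vartheta,\qquad
\dot\vartheta=-\frac{2CS\cos\vartheta}{\sqrt{1-S^2}}-(V_1-V_2)-gS .
\]
The fastest motion has $\vartheta=\pm\pi/2$ and covers the whole range of $S$ in the time $\pi/2C$.

Near a value $\bar S\neq0$, a kick changes $\vartheta$ by $-\beta\bar S-\beta(S-\bar S)$. The first term sets the phase, and the second is a lens. For large $\beta$ the two are nearly independent, because the first matters only modulo $2\pi$. Start at $\vartheta=0$, kick with $\beta\bar S\in2\pi\mathbb Z$, and fly for the time $1/(\beta C\sqrt{1-\bar S^2})$. To leading order in $1/\beta$ the linearized map has trace zero and determinant one, so its square is $-1$. Two such steps thus invert the deviation from the intended orbit in a very short time. Inversions at regular intervals cancel the effect of a bias. At the resonance $\bar S=0$ a kick cannot set the phase, and this point must be crossed in free flight.

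No linear control can do the same. The following bound treats one site against the rest of an arbitrary lattice. It is a version of the energy inequality known in magnetic resonance pulse design \cite{Epstein}.

\stmt{Proposition}{Let $g=0$ and $V_n=u_n(t)+E\delta_{nr}$, with integrable controls $u_n$ independent of $E$. Let site $r$ have $\zeta$ neighbors, and let $\epsilon<1/4$. If $p_r(0)\le\epsilon$ and $p_r(T)\ge1-\epsilon$ for all $|E|\le W$, then
\begin{equation}\label{linear}
T\ge\frac{W}{\pi\zeta C^2}\ln\frac1{4\epsilon}.
\end{equation}}

\pf Let $U$ be the propagator. The component of $U^\dagger e_r$ orthogonal to $\psi(0)$ has norm at most $\sqrt\epsilon$, so $|U_{rr}|\le2\sqrt\epsilon$ for $|E|\le W$. Pass to the interaction picture with respect to everything except the bonds at $r$. Then $|U_{rr}|=|a(T)|$, where $a(0)=1$ and
\[
\dot a(t)=-\int_0^te^{iE(t-t')}\,c(t)^\dagger c(t')\,a(t')\,dt' .
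\]
The coupling vector $c(t)$ is independent of $E$ and has $|c|^2=\zeta C^2$. Hence $a(T)$ is entire in $E$, bounded for ${\rm Im}\,E\ge0$, and at most one in modulus for real $E$. At $E=iy$ the equation gives $|a(T)-1|\le e^{\zeta C^2T/y}-1$. For large $y$, the Poisson inequality for the subharmonic function $\ln|a(T)|$ therefore yields
\[
\ln\big(2-e^{\zeta C^2T/y}\big)\le\frac2\pi\arctan(W/y)\,\ln(2\sqrt\epsilon).
\]
Multiply by $y$ and let $y\to\infty$. \done

A nearly complete transfer in a dimer thus takes a time at least proportional to $W$ with linear control. By Theorem 1, the interaction achieves it within $\pi/2C$ for every $W$.

\subsection{Lattice}

We now prove Theorem 1. The solution with $V=0$ is called \emph{nominal} and is marked by a bar. It is known when the protocol is designed.

Let $\tau$ be a small time step, and let $\bar p$ be the nominal populations at a time $t_0$. Put $t=t_0+\tau s$ and $p=\bar p+\tau x$, and let $v$ be the projection of $\tau V$ on $X$. A flight obeys
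\begin{equation}\label{flight}
\frac{dx}{ds}=f(\bar p+\tau x,\theta),\qquad
\frac{d\theta}{ds}=-\tau\,\partial_pH(\bar p+\tau x,\theta)-v ,
\end{equation}
and a kick of area $b/\tau$ acts as
\begin{equation}\label{kick}
\theta\to\theta+\xi-bx,\qquad \xi=-b\,\bar p/\tau\in\mathbb T .
\end{equation}
Equations (\ref{flight}) have the Hamiltonian $H(\bar p+\tau x,\theta)+v\cdot x$, and they are smooth in $\tau$ through $\tau=0$. We call $b$ the lens strength and $\xi$ the offset. The deviation $z\in X\times X$ is the difference between the values of $(x,\theta)$ on the actual and on the nominal solution.

\subsubsection{Phase imprinting}

Away from finitely many resonance planes, $b$ and $\xi$ can be chosen almost independently. This is a finite form of Kronecker's theorem.

\stmt{Lemma 1}{For each $\delta>0$ there are $R>0$ and a finite family $\mathcal K$ of resonance planes with the following property. If $\bar p$ is at distance at least $R\tau$ from each plane of $\mathcal K$, then every interval of length $\delta$ contains a $b$ for which $-b\bar p/\tau$ is within $\delta$ of any prescribed $\xi\in\mathbb T$.}

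\pf The characters of $\mathbb T$ are $e^{ik\cdot\theta}$ with integer $k\in X$. By the Weierstrass theorem there is a real trigonometric polynomial $P=1+\sum_{k\ne0}P_ke^{ik\cdot\theta}$ that is negative outside the $\delta$-ball about $0$. Let $\mathcal K$ consist of the planes of its frequencies. For these, $|k\cdot\bar p/\tau|\ge R$. The average of $P(-b\bar p/\tau-\xi)$ over the interval is thus at least $1-2\sum_{k\neq0}|P_k|/(R\delta)$, which is positive for large $R$. \done

\subsubsection{Echo}

Set $\tau=0$ and keep $v$ constant. We linearize about $v=0$ and a nominal phase $\alpha$, and write $z=(x,\varphi)$. A flight and a lens are then generated by the Hamiltonians
\[
Y_\alpha=\tfrac12\varphi\cdot A_\alpha\varphi+v\cdot x,\qquad Z=\tfrac12|x|^2,
\]
acting for the ``times'' $s$ and $b$, respectively. Here $A_\alpha=\partial_\theta f(\bar p,\alpha)$, that is,
\[
\varphi\cdot A_\alpha\varphi=2C\sum_{\rm bonds}\sqrt{\bar p_n\bar p_m}\cos(\alpha_n-\alpha_m)(\varphi_n-\varphi_m)^2 .
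\]
These flows belong to the group $\mathcal G$ of linear maps
\[
(z,v)\to(Mz+Nv,\,v),
\]
with $M$ symplectic and $N$ arbitrary. Its Lie algebra consists of the quadratic forms in $(x,\varphi,v)$, modulo forms in $v$ alone, under the Poisson bracket.

Call $\alpha$ \emph{binary} if $\sigma_n=e^{i\alpha_n}=\pm1$ for all $n$. Binary phases carry no current: $f(\bar p,\alpha)=0$. A \emph{word} is a finite sequence of blocks, each consisting of a lens with $b>0$ followed by a binary flight with $s>0$. A word is \emph{regular} if its product in $\mathcal G$ has a surjective derivative with respect to the flight durations.

\stmt{Lemma 2}{Let $\bar p$ be positive. Every symplectic $M$ is the symplectic part of a regular word of arbitrarily small total duration.}

The rank and recurrence arguments below are standard tools of geometric control \cite{JS,Genoni}.

\medskip
\pf (i) \emph{$Z$ and the binary $Y_\alpha$ generate the Lie algebra of $\mathcal G$.} For binary phases $\cos(\alpha_n-\alpha_m)=\sigma_n\sigma_m$. The average of $Y_\alpha$ over all signs is $v\cdot x$. For a bond $nm$, its average with weight $\sigma_n\sigma_m$ is a positive multiple of $(\varphi_n-\varphi_m)^2$. Two brackets with $Z$ then give all quadratic forms in $x_n-x_m$ and $\varphi_n-\varphi_m$.

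For linear forms $l,l'$ we have $\{l^2,l'^2\}=4\{l,l'\}\,ll'$. Take $l$ in the span of the forms of a connected set of bonds already treated, and $l'$ in that of an adjacent bond. Then $\{l,l'\}\ne0$ for a dense set of pairs, so we obtain all products $ll'$. The lattice is connected, and induction gives all quadratic forms in $(x,\varphi)$, which make up the symplectic algebra. For $a,a'\in X$, the bracket of $(a\cdot\varphi)(a'\cdot x)$ with $v\cdot x$ gives $(a\cdot v)(a'\cdot x)$. A further bracket with $|\varphi|^2$ gives $(a\cdot v)(a'\cdot\varphi)$.

(ii) \emph{A regular word exists.} Take a word $u$ of maximal rank, and let $I$ be the span of the elements $u^{-1}\partial u/\partial s_i$. For any word $u'$, the rank of $uu'$ is the dimension of the span of $I$ and the elements $(\partial u'/\partial s_j)u'^{-1}$. By maximality the latter lie in $I$. Thus $I$ contains the span $J$ of all $u''Y_\alpha u''^{-1}$, where $\alpha$ is binary and $u''$ is a word, possibly empty.

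The space $J$ is invariant under conjugation by words, and so by their limits, which include single lenses and single flights. By (i) it is an ideal. It contains $(\varphi_n-\varphi_m)^2$ and the symplectic algebra is simple, so it also contains $Z$. Hence $J$ contains all the generators, and $u$ is regular.

(iii) \emph{Every $M$ occurs.} The symplectic parts of words form a semigroup $\Sigma$. By the Lie-Trotter formula, the Hamiltonians whose forward flows lie in the closure of $\Sigma$ form a convex cone. Averaging with the nonnegative weights $1\pm\sigma_n\sigma_m$ shows that this cone contains $\pm(\varphi_n-\varphi_m)^2$ for every bond. It contains the positive definite form $Z+\frac12\varphi\cdot A_0\varphi$. The flow of this form is quasiperiodic, so the cone also contains its negative, and therefore $-Z$.

By (i), $\Sigma$ is then dense in the connected symplectic group. By (ii), it contains a nonempty open set $O$. For any $M$ the open set $MO^{-1}$ meets $\Sigma$, so $M\in\Sigma$.

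(iv) \emph{The duration can be made small.} Replacing every $(s,b)$ by $(\lambda s,b/\lambda)$ conjugates a word by $(x,\varphi,v)\to(\lambda x,\varphi,v/\lambda)$. This preserves regularity and changes $M$ into $D_\lambda MD_\lambda^{-1}$, where $D_\lambda(x,\varphi)=(\lambda^{1/2}x,\lambda^{-1/2}\varphi)$. The maps $D_\lambda$ are symplectic and commute with one another. Words for $D_\lambda^{\pm1}$ can therefore be shortened at will without changing their symplectic parts. The factorization $M=D_\lambda^{-1}(D_\lambda MD_\lambda^{-1})D_\lambda$ with small $\lambda$ gives a short word for any $M$. Finally, follow a short regular word by a short word that corrects its symplectic part. \done

Next we combine the echo with transport and return to $\tau>0$.

\stmt{Lemma 3}{Let $\mathcal P$ be a compact set of positive population vectors, and let $0<\eta<1$. There is a constant $K$ such that the following holds for all sufficiently small $\delta$ and all $\tau<\delta$. Let $\bar p\in\mathcal P$ satisfy the distance condition of Lemma 1. For any nominal initial phase and any $\alpha\in\mathbb T$, there is a cycle of kicks and flights, lasting between $\tau$ and $(1+\eta)\tau$, such that
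\begin{align}
|\bar p_{\rm new}-\bar p-\tau f(\bar p,\alpha)|&\le\eta\tau,\label{move}\\
|z_{\rm new}|&\le|z|+K(|z|^2+\tau^2)\label{error}
\end{align}
for all $|z|\le1$ and $V\in\mathcal V$.}

\pf First take $\tau=0$ and treat the offsets as free parameters. Kick with $b=1$, choosing the offset so that the nominal phase becomes $\alpha$, and fly for $s=1/2$. Append a regular word of duration less than $\eta/4$ that makes the total symplectic part $-1$. Choose its offsets so that the nominal phases take the required binary values. Then repeat the whole sequence. Each half acts in the linear approximation as $z\to-z+Nv$, so the cycle acts as
\[
z\to-(-z+Nv)+Nv=z .
\]
Its linearization is the identity of $\mathcal G$, and its nominal displacement in $x$ is $f(\bar p,\alpha)$.

Now regard $\bar p$, $\tau$, the $b_i$ and the $\xi_i$ as independent parameters, and absorb the nominal initial phase in $\xi_1$. For constant $v$, let $F(z,v)$ be the final deviation given by the full Eqs.~(\ref{flight}) and (\ref{kick}). It satisfies $F(0,0)=0$ and is smooth in all parameters and durations. Its linearization at $(0,0)$ lies in $\mathcal G$, because the dynamics is Hamiltonian.

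At the base values just constructed, the nominal state is at rest during each binary flight. Changing the durations of these flights therefore changes the linearization exactly as in Lemma 2, and the derivative is surjective. By the implicit function theorem, for all parameters near the base values there are nearby durations for which the linearization is \emph{exactly} the identity.

On a small enough neighborhood, Eq.~(\ref{move}) and the bound on the duration hold, also for nearby $\alpha$. Taylor's theorem gives $F(z,v)=z+O(|z|^2+|v|^2)$ there. We have $v=O(\tau)$. The variation of $v$ during a cycle is $O(\tau^2)$, which adds $O(\tau^2)$ to $z_{\rm new}$. This proves Eq.~(\ref{error}).

Finitely many such neighborhoods cover the compact set of pairs $(\bar p,\alpha)\in\mathcal P\times\mathbb T$. This gives one constant $K$ and one tolerance $\delta$ for $\tau$, the $b_i$ and the $\xi_i$. Lemma 1 supplies actual kicks, with $\xi_i=-b_i\bar p/\tau$, within that tolerance. The durations are chosen afterwards. \done

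\subsubsection{Breaking the symmetry}

The uniform populations $p^0$ lie on every resonance plane. Some local action is unavoidable here. On a clean ring a uniform $g$ preserves translation symmetry, and a pulse on one site leaves a mirror symmetry. Two seed sites are thus the minimum for a ring.

Apply at $t=0$ kicks of areas $La_n$ on the seed sites only, so that $\theta=-\sum_na_ne_n$. Then apply the uniform value $g=\tau^{-2}$ for a time $s_*\tau$. At $\tau=0$ the nominal motion obeys $dx/ds=f(p^0,\theta)$ and $d\theta/ds=-x$, with $x(0)=0$. Put
\[
w=f\big(p^0,\theta(s_*)\big).
\]
For a nonzero integer $k\in X$, the number $k\cdot w$ is real analytic in $(a,s_*)$. To first order in $a$,
\[
w=-A\cos(s_*\sqrt A)\sum_na_ne_n,\qquad A=(2C/L)\Delta .
\]
If $k\cdot w$ vanished identically, $\Delta k$ would be orthogonal to all $\Delta^je_n$ of the seed set. Then $\Delta k=0$, which is impossible for nonzero $k\in X$. Hence $w$ is nonresonant for almost every $(a,s_*)$. We fix such a choice, with $s_*>0$ and with the $a_n>0$ as small as desired.

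\subsubsection{Proof of Theorem 1}

\emph{Step 1: a guiding path.} For unit $u\in X$, let $h(p,u)=\max_\alpha u\cdot f(p,\alpha)$. For positive $p$ we have $f(p,0)=0$, and $\partial_\theta f(p,0)$ is positive definite on $X$. Thus $h$ has a positive lower bound on each compact set of positive populations.

The given path satisfies $\dot q=f(q,\arg\chi)$, but some $q_n$ may vanish. For small $\mu>0$ put $\tilde q=(1-\mu)q+\mu q(0)$, which is positive. Define $\gamma_n$ by $\cos\gamma_n=\sqrt{(1-\mu)q_n/\tilde q_n}$. The average of $f(\tilde q,\alpha)$ over the phases $\alpha_n=\arg\chi_n\pm\gamma_n$, with independent signs, equals $(1-\mu)\dot q=\dot{\tilde q}$. Consequently $u\cdot\dot{\tilde q}\le h(\tilde q,u)$. The slower path $\tilde q((1-\mu)t)$ obeys this inequality with a uniform positive margin.

This path is continuously differentiable. Replace it by a fine inscribed polygon $\Gamma(t)$. Then for some $c>0$ and all unit $u$,
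\begin{equation}\label{margin}
h(p,u)\ge u\cdot\dot\Gamma(t)+2c\qquad\text{whenever }|p-\Gamma(t)|\le c .
\end{equation}
In case (b), insert a short and slow first segment in the direction $w$, and delay and translate the rest accordingly.

Move the vertices slightly, keeping the initial point and, in case (b), the first segment. For a generic choice, all later vertices, including $\Gamma(T)$, are nonresonant, and no point with $t>0$ lies on two distinct resonance planes. Indeed, each successive vertex need only avoid countably many hyperplanes. After reducing $c$, Eq.~(\ref{margin}) still holds, and the closed $c$-neighborhood $\mathcal P$ of $\Gamma$ consists of positive vectors. The path $\Gamma$ is as close to $q$ as we wish. Let $h\ge c_0>0$ on $\mathcal P$.

Choose $\eta$ with $\eta(1+\max|\dot\Gamma|)\le c$. Choose $\delta<\epsilon/4$ as in Lemma 3, and so small that a phase error $\delta$ changes $f$ by less than $c_0/2$. This fixes $\mathcal K$ and $R$. For $t>0$, the polygon crosses the planes of $\mathcal K$ finitely often, transversally and one at a time. The protocol consists of guided stages between these crossings and jumps across them. It starts with the step $\tau=\tau_0$, which is chosen last. All constants below are independent of $\tau_0$ and of $V\in\mathcal V$.

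\emph{Step 2: the nominal motion in a guided stage.} The \emph{guide} is the remaining part of $\Gamma$, translated so that it starts at the current $\bar p$. Let $y$ be $\bar p$ minus the current position of the guide. In each cycle of Lemma 3, choose $\alpha$ to maximize $-y\cdot f(\bar p,\alpha)$. This is the rule of extremal aiming \cite{KS}.

Let $B\tau$ bound the changes of $y$ and of the guide in one cycle. Equations (\ref{move}) and (\ref{margin}) give
\[
|y_{\rm new}|^2\le|y|^2-2c\tau|y|+B^2\tau^2 .
\]
Thus $|y|$ cannot increase while $|y|\ge B^2\tau/2c$. The step $\tau$ will never decrease, so
\begin{equation}\label{track}
|y|\le R_1\tau,\qquad R_1=B+B^2/2c .
\end{equation}

\emph{Step 3: the deviation in a guided stage.} Suppose the stage begins with $|z|\le\Lambda\tau$, where $\Lambda\ge1$. With a fixed step, the quadratic term in Eq.~(\ref{error}) could accumulate over the $O(1/\tau)$ cycles. We prevent this by enlarging the step after each cycle:
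\[
\tau_{\rm new}=\tau(1+2K\Lambda\tau).
\]
Equation (\ref{error}) then gives
\[
|z_{\rm new}|\le\Lambda\tau+K(\Lambda^2+1)\tau^2\le\Lambda\tau_{\rm new}.
\]
Expressing $z$ in terms of the larger step only reduces its $x$ component. Hence $|z|\le\Lambda\tau$ after every cycle of the stage. The steps sum to at most $T$, so $\tau$ grows by at most the factor $e^{2K\Lambda T}$.

\emph{Step 4: crossing a plane.} Put $R_2=2(R+R_1)+B$. End the stage at the first cycle boundary where the guide is within $R_2\tau$ of the plane it is about to cross. One cycle earlier it was farther than $R_2$ times the step then in use, and $\tau_{\rm new}\le2\tau$. The guide is therefore still at distance at least $(R+R_1)\tau$ from the plane. By Eq.~(\ref{track}), Lemma 1 still applies.

Let $u$ be the unit normal pointing across the plane. One kick with $b\in[1,1+\delta]$ sets a nominal phase with $u\cdot f\ge c_0/2$. Fly until $\bar p$ is at distance $R_2\tau$ on the far side. By Eq.~(\ref{flight}), the normal velocity stays above $c_0/4$ for small $\tau$, and the flight takes $s\le4(2R_2+R_1)/c_0$. Both $b$ and $s$ are bounded, and $v=O(\tau)$. Gronwall's inequality therefore gives $|z|\le\Lambda'\tau$ with a new constant $\Lambda'$. The next guided stage starts with this constant.

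\emph{Step 5: start and end.} In case (a) the first stage starts with $z=0$. In case (b), apply the seed sequence above and then fly for a scaled time $s$. The nominal populations become $p^0+\tau[x(s_*)+sw+O(\tau)]$. For large fixed $s$, this point is farther than $R_2\tau$ from every plane of $\mathcal K$, on the side to which $w$ points. Again $z=O(\tau)$ by Gronwall's inequality.

The number of stages is fixed. By induction over them, $\tau$ and $z$ stay $O(\tau_0)$, and so do the accumulated translations and delays of the guide. For small $\tau_0$ we thus have $|z|\le1$, and $\bar p$ stays in the region of Eq.~(\ref{margin}). The guide also meets the same planes as $\Gamma$, in the same order.

It remains to check the distance condition of Lemma 1 for every cycle. Away from the crossings, the distance to the planes is bounded below. The approach to a plane was treated in Step 4. On leaving a plane, or leaving $p^0$, the distance of the guide starts at $R_2\tau$ or more and grows at a fixed positive rate, whereas $\tau$ grows at a rate $O(\tau_0)$. With Eq.~(\ref{track}), the condition holds throughout.

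Stop when a further cycle would end after $T$. Since $\Gamma(T)$ is nonresonant, a last kick with $b\in[1,1+\delta]$ sets the nominal phase within $\delta$ of $\arg\chi(T)$. Fly for the remaining time, which is $O(\tau_0)$. The final phase error is at most $\delta+O(\tau_0)$. Since $\dot p$ is bounded, $p(t)=\Gamma(t)+O(\tau_0)$ at all times, also within cycles and jumps. Taking $\Gamma$ close enough to $q$, then $\tau_0$ small, and finally the pulses short proves Eq.~(\ref{goal}). \done

\subsubsection{Transport between sites}

Theorem 1 covers the whole task of Ref.~\cite{MA}, in which a uniform BEC on a ring is gathered at one site and then moved to others. The same two seed sites serve for all targets.

Consider a move over $d\le L/2$ sites, with at least $1-\epsilon$ of the atoms on the initial site before it and on the final site after it. Let $d_n$ be the distance from the initial site, truncated at $d$. The mean $\sum_nd_np_n$ must grow by at least $(1-2\epsilon)d$, and its rate of change is at most $2C\sum_{\rm bonds}\sqrt{p_np_m}\le2C$.

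Conversely, a ballistic wave packet \cite{Osborne,Ashhab} provides a reference solution $\chi$. Spread the atoms evenly over $\lceil\sqrt d\,\rceil$ sites by successive two-site transfers, with the other sites far detuned. This takes a time $O(\sqrt d/C)$. Imprint the wave number $\pi/2$. All but $o(1)$ of the weight then has $|k-\pi/2|\le d^{-2/5}$. In this range the free propagator $e^{id\cos k}$ for the time $d/2C$ equals $e^{-id(k-\pi/2)}+O(d^{-1/5})$, a translation by $d$ up to a phase. Finally, reverse the spreading.

By Theorem 1, the least duration $T_d$ of the move thus obeys
\[
(1-2\epsilon)\frac d{2C}\le T_d\le[1+o(1)]\frac d{2C}\qquad(d\to\infty),
\]
with both bounds independent of the disorder strength.

\subsubsection{An explicit ramp}

If the interaction may stay site dependent, a smooth protocol can be written down. It rests on two known ideas: inhomogeneous repulsion localizes a condensate \cite{Gligoric}, and a stiff potential enforces a constraint \cite{Rubin}. Below, $\kappa$ denotes positive constants that depend only on the angle $\alpha_*$, and $\zeta$ is the largest coordination number.

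\stmt{Theorem 2}{Let populations $q(t)\ge q_{\min}>0$ and phases $\alpha(t)$ be twice continuously differentiable on $[0,T]$. Suppose that $\dot q=f(q,\alpha)$ and that $|\alpha_n-\alpha_m|\le\alpha_*<\pi/2$ on all bonds. Define
\begin{gather*}
\omega=\partial_pH(q,\alpha)+\dot\alpha+V,\qquad
\Omega=\sup_{V\in\mathcal V}\Big(\max_t|\omega|_\infty+\int_0^T|\dot\omega|_\infty\,dt\Big),\\
\nu=\max_n|\dot q_n/q_n|+\max_{\rm bonds}|\dot\alpha_n-\dot\alpha_m|,\qquad \Theta=\int_0^T\nu\,dt .
\end{gather*}
Start from $p=q(0)$, $\theta=\alpha(0)$, and apply $g_n(t)=G/q_n(t)$ with $G\ge\kappa(\zeta C+\Omega^2e^{\kappa\Theta}/C)/q_{\min}$. Then, for all $V\in\mathcal V$ and $t\le T$,
\[
\sum_n|p_n(t)-q_n(t)|\le\kappa\,\Omega\,e^{\kappa\Theta}/G .
\]}

\pf Put $r=p-q$, $\varphi_n=\theta_n-\alpha_n+Gt$ and $\rho_n=r_n/q_n$. By Eq.~(\ref{mad}), $\dot r=\partial_\varphi\mathcal H$ and $\dot\varphi=-\partial_r\mathcal H$, where
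\[
\mathcal H=\mathcal R+\frac G2\sum_n\frac{r_n^2}{q_n}+\omega\cdot r .
\]
Here $\mathcal R$ is $H(q+r,\alpha+\varphi)$ minus its first-order Taylor polynomial in $(r,\varphi)$. A bond contributes $2C\sqrt{q_nq_m}$ times a fixed smooth function of $\rho_n$, $\rho_m$ and the differences $\varphi_{nm}$, $\alpha_{nm}$. The quadratic part of this function is
\[
\tfrac12\varphi_{nm}^2\cos\alpha_{nm}+\tfrac12(\rho_n+\rho_m)\varphi_{nm}\sin\alpha_{nm}+\tfrac18(\rho_n-\rho_m)^2\cos\alpha_{nm}.
\]
Assume for now that all $|\rho_n|$ and $|\varphi_{nm}|$ are below a small constant depending on $\alpha_*$. The function is then at least $\frac14\varphi_{nm}^2\cos\alpha_*-\kappa(\rho_n^2+\rho_m^2)$. Define
\[
Q=C\sum_{\rm bonds}\sqrt{q_nq_m}\,\varphi_{nm}^2+G\sum_nq_n\rho_n^2 .
\]
At fixed $r$ we have $\partial_t\rho_n=-\rho_n\dot q_n/q_n$. Since $G\ge\kappa\zeta C/q_{\min}$, it follows that
\[
\mathcal H-\omega\cdot r\ge Q/\kappa,\qquad|\partial_t(\mathcal H-\omega\cdot r)|\le\kappa\nu Q .
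\]
The Cauchy-Schwarz inequality gives $\sum_n|r_n|\le\sqrt{Q/G}$. Integrate $d\mathcal H/dt=\partial_t\mathcal H$ from $\mathcal H(0)=0$. With $Q^*(t)=\max_{t'\le t}Q(t')$, this yields
\[
Q^*\le\kappa\Omega\sqrt{Q^*/G}+\kappa\int_0^t\nu Q^*dt' .
\]
Young's and Gronwall's inequalities give $Q^*\le\kappa\Omega^2e^{\kappa\Theta}/G$, and hence the stated error. Both $\rho_n^2$ and $\varphi_{nm}^2$ are at most $Q/(Cq_{\min})$. The lower bound on $G$ keeps them strictly inside the assumed range, so by continuity the assumption holds up to $T$. \done

To gather a uniform BEC at site $0$ of a ring, choose
\begin{equation}\label{ramp}
g_{n\ne0}=\frac G{q_{\rm b}(t)},\qquad g_0=\frac G{1-(L-1)q_{\rm b}(t)},\qquad
q_{\rm b}(t)=\frac1L\exp\Big(-\int_0^t\gamma\,dt'\Big).
\end{equation}
This is a uniform ramp with one exceptional site. The equation $\dot q=f(q,\alpha)$ is solved by mirror-symmetric phases with
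\[
\sin(\alpha_j-\alpha_{j+1})=\frac{\gamma\,q_{\rm b}\,[(L-1)/2-j]}{2C\sqrt{q_jq_{j+1}}},\qquad 0\le j<\lfloor L/2\rfloor .
\]
Since $q_0\ge q_{\rm b}$, the phase condition holds for $0\le\gamma\le4C\sin\alpha_*/(L-1)$. Switch $\gamma$ on and off smoothly and monotonically over times $1/C$, keeping it constant in between. Then $q_{\rm b}=\epsilon/L$, and thus $q_0>1-\epsilon$, is reached in a time
\[
T\le\frac{L-1}{4C\sin\alpha_*}\ln\frac1\epsilon+\frac2C .
\]

Here $q_{\min}=\epsilon/L$ and $\Theta\le\ln(L/\epsilon)+\kappa$. At fixed $\alpha_*$, the explicit formulas bound $\Omega/C$ by a polynomial in $L$, $1/\epsilon$, $W/C$ and $W'/C^2$. A polynomially large $G/C$ therefore gives $p_0(T)\ge1-2\epsilon$ for every $V\in\mathcal V$. For $L=20$, $\epsilon=0.01$ and $\sin\alpha_*=0.9$, the formula gives $T<27/C$. This compares with $10^3/C$ in Ref.~\cite{MA}, although the interaction used here is much stronger. Reversing the ramp and repeating it about another site moves the atoms there.

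\subsection{Conclusions}

A spatially uniform repulsive interaction can reproduce every population history available to arbitrary on-site control, in the same time and for all bounded disorder at once. This holds from almost every initial state, and from the uniform state after one seed pulse. The nonlinearity is essential, since linear control is subject to Eq.~(\ref{linear}). The ramp (\ref{ramp}) gives a simpler way to gather the atoms, for any ring length and any disorder strength.

These are results about the mean-field lattice equation, with no upper limit imposed on $g$. Theorem 1 assumes that the hopping and the initial state are known, and its proof gives no useful bound on the height or the precision of the pulses. Theorem 2 does bound the interaction strength, but its ring protocol is not time optimal. We have not determined the optimal time at bounded $g$, nor the effects of quantum fluctuations, atom loss or higher bands.

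\end{document}
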